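# Above the head characters: saturated formations and the exact field of definition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arranz proved that the character theory of a finite group above the head characters of a solvable normal subgroup is determined by the normalizer of a Carter subgroup. We extend this theorem to the projectors of every saturated formation and to a larger set of characters. We obtain central isomorphisms of character triples, and Morita equivalences over an explicit number field which is best possible. As applications, we improve Arranz's bound for the number of conjugacy classes, and we determine exactly which Galois automorphisms are compatible with the McKay correspondence in solvable groups.

## 1. Introduction

All groups are finite unless they are visibly groups of units or Galois groups. For a number field $F$ put $\mathcal G_F=\operatorname{Gal}(\overline{\mathbb Q}/F)$. We write $k(G)$ for the number of conjugacy classes of $G$, and $\operatorname{Irr}(G\mid\mathcal S)$ for the irreducible characters of $G$ lying over some member of $\mathcal S$.

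### Known results

Let $C$ be a Carter subgroup of a solvable group $N$. Isaacs [I3] constructed the *head characters*, a canonical set of $|C:C'|$ irreducible characters of $N$. Navarro extended this count to projectors of saturated formations [N2] and determined the fields of values of the head characters [N3]. See also [FGS].

The strongest result we know on the characters above them is the following.

**Theorem (Arranz [A, Theorem A]).** *Let $N\trianglelefteq G$. There is an $(N_G(C)\times\mathcal G_{\mathbb Q})$-equivariant bijection $\theta\mapsto\theta^*$ from the head characters of $N$ onto $\operatorname{Irr}(C/C')$ such that $(G_\theta,N,\theta)$ and $(N_G(C)_{\theta^*},C,\theta^*)$ are isomorphic character triples. The characters of $G$ above head characters $\theta$ are in bijection with $\operatorname{Irr}(N_G(C)/C')$, with degree ratio $\theta(1)$. Hence $k(G)\ge k(N_G(C)/C')$, with equality if and only if $N$ is abelian.*

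This theorem gives no information on fields of values or Schur indices of the characters of $G$.

More is known for Sylow $p$-subgroups and characters of $p'$-degree. Central isomorphisms of triples exist for all finite groups, by Rossi [R] and Cabanes–Späth [CS]. For solvable groups, Turull [T1, T2] obtained McKay bijections that preserve fields of values and Schur indices over $\mathbb Q_p$, together with congruences and divisibility of degrees. When the Sylow normalizer has odd index, $\mathbb Q_p$ can be replaced by $\mathbb Q$ ([I1, T3]; see also [L]). This fails in general, as $\mathrm{GL}_2(3)$ shows for $p=3$.

### Notation

Fix a saturated formation $\mathfrak F$, a solvable group $N$ and an $\mathfrak F$-projector $H$ of $N$. Put $M=N_N(H)$, and let $X$ be the stabilizer of $H$ in $\operatorname{Aut}(N)$.

Following [N2], put $N_0=N$, let $K_i$ be the smallest normal subgroup of $N_i$ with $K_iH\trianglelefteq N_i$, and set
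$$L_i=K_i',\qquad N_{i+1}=L_iM,\qquad M_i=M\cap K_i .$$
By Lemma 2.1 we obtain $X$-invariant series
$$N\trianglerighteq K_0\trianglerighteq L_0\trianglerighteq K_1\trianglerighteq L_1\trianglerighteq\dots\trianglerighteq 1,\qquad M\trianglerighteq M_0\trianglerighteq M_1\trianglerighteq\dots\trianglerighteq 1 .$$
Call an irreducible character of $N$ or of $M$ *stable* if it begins a chain of $H$-invariant irreducible characters of the terms of the corresponding series, each lying over the next. Denote the sets of stable characters by $\operatorname{St}(N)$ and $\operatorname{St}(M)$. A related notion for Sylow subgroups is counted in [CJ].

Define $\mathcal H(N)$ recursively. If $K_0=1$, let $\mathcal H(N)=\operatorname{Irr}(N/H')$. Otherwise, $\theta\in\mathcal H(N)$ if $\theta$ lies over some $\psi\in\operatorname{Irr}(K_0H)$ such that

* $\psi_{K_0}$ is irreducible, and
* $\psi$ lies over an $H$-invariant irreducible character of $L_0$ that lies under a member of $\mathcal H(N_1)$.

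For the formation of nilpotent groups, these are the head characters [N3, §3]. For any $\mathfrak F$ containing the nilpotent groups, they are Navarro's $\mathfrak F'$-characters [FGS, §4]. For the formation of $p$-groups, they are the characters of $p'$-degree (Section 7).

Let $q$ be an odd prime. Let $\nu$ be the $2$-part of the multiplicative order of $2$ modulo $q$, and let $\omega$ be a root of unity of order $2\nu$. Define
$$\mathbf k_q=\mathbb Q(\sqrt2\,\omega).$$
This field does not depend on the choice of $\omega$:

| $\nu$ | $1$ | $2$ | $4$ | $\ge 8$ |
|---|---|---|---|---|
| $\mathbf k_q$ | $\mathbb Q(\sqrt2)$ | $\mathbb Q(\sqrt{-2})$ | $\mathbb Q(\sqrt{-1})$ | $\mathbb Q(\omega)$ |
| examples of $q$ | $7,23,31$ | $3,11,19$ | $5,13,29$ | $17$ |

If $|N:M|$ is odd, put $F=\mathbb Q$. Otherwise, let $F$ be the compositum of the fields $\mathbf k_q$ for the odd primes $q$ dividing $|H|$.

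### New results

**Theorem A.** *There is a bijection $\operatorname{St}(N)\to\operatorname{St}(M)$, $\theta\mapsto\theta^*$, which restricts to a bijection $\mathcal H(N)\to\operatorname{Irr}(M/H')$ and has the following properties. In (2) and (3), $G$ is any group with $N\trianglelefteq G$, and $Y=N_G(H)$.*

1. *The bijection commutes with $X\times\mathcal G_F$, and $\theta(1)/\theta^*(1)$ is an integer dividing $|N:M|$. If $H$ is a Carter subgroup, the bijection commutes with $X\times\mathcal G_{\mathbb Q}$.*
2. *The triples $(G_\theta,N,\theta)$ and $(Y_{\theta^*},M,\theta^*)$ are centrally isomorphic.*
3. *For $M\le D\le Y$, the category of $F[ND]$-modules lying over $\operatorname{St}(N)$ is equivalent to the category of $FD$-modules lying over $\operatorname{St}(M)$. These equivalences induce bijections*
$$\operatorname{Irr}(ND\mid\operatorname{St}(N))\to\operatorname{Irr}(D\mid\operatorname{St}(M)),\qquad\chi\mapsto\chi^*,$$
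*which give $\theta\mapsto\theta^*$ when $D=M$ and commute with restriction and with $\mathcal G_F$. If $\chi$ lies over $\theta$, then $\chi(1)/\chi^*(1)=\theta(1)/\theta^*(1)$. Over every field $E$ with $F\subseteq E\subseteq\mathbb C$, the characters $\chi$ and $\chi^*$ have the same field of values and the same Schur index.*

Since $G=NY$, part (3) applies to $G$ itself. Theorem A contains Arranz's theorem. Even for Carter subgroups it adds a larger set of characters, the central isomorphisms, and the rationality statements in (3).

**Corollary B.** *We have*
$$k(G)\ \ge\ |\operatorname{Irr}(Y\mid\operatorname{St}(M))|\ \ge\ \max\{k(Y/H'),\ k(Y/[M_0,H])\}.$$
*The first inequality is an equality if and only if $H\trianglelefteq N$. In particular, if $C$ is a Carter subgroup of $N$ and $N^\infty$ is the nilpotent residual, then*
$$k(G)\ge k\bigl(N_G(C)/[C\cap N^\infty,C]\bigr),$$
*with equality if and only if $N$ is nilpotent.*

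For example, $G=N=3^{1+2}\rtimes Q_8$ has $16$ classes and $C=C_3\times Q_8$. The new bound is $15$, and the bound of [A] is $12$.

The next theorem shows that the fields $\mathbf k_q$ cannot be made smaller.

**Theorem C.** *Let $q$ be an odd prime.*

1. *Let $G$ be solvable and $Q\in\operatorname{Syl}_q(G)$. There is a bijection $\operatorname{Irr}_{q'}(G)\to\operatorname{Irr}_{q'}(N_G(Q))$ that commutes with $\operatorname{Aut}(G)_Q\times\mathcal G_{\mathbf k_q}$ and preserves Schur indices over every subfield of $\mathbb C$ containing $\mathbf k_q$. Its degree ratios divide $|G:N_G(Q)|$ and are $\pm1$ modulo $q$.*
2. *There is a solvable group $G$ such that every $\sigma\in\mathcal G_{\mathbb Q}\setminus\mathcal G_{\mathbf k_q}$ fixes fewer characters in $\operatorname{Irr}_{q'}(G)$ than in $\operatorname{Irr}_{q'}(N_G(Q))$. Moreover, $G$ has a normal subgroup $N$, with a Carter subgroup $C$ of order $2q$, for which these two sets are $\operatorname{Irr}(G\mid\mathcal H(N))$ and $\operatorname{Irr}(N_G(C)/C')$.*

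Thus a Galois automorphism is compatible with the McKay correspondence at $q$ in all solvable groups if and only if it fixes $\mathbf k_q$.

The field $\mathbf k_q$ embeds in $\mathbb Q_q$. Indeed, $\nu$ divides $q-1$, so we may take $\omega^2\in\mathbb Z_q$. The orders of $2$ and $\omega^2$ modulo $q$ have the same $2$-part, so $2\omega^2$ is a square in $\mathbb Z_q$. Hence Theorem C(1) strengthens Turull's theorem over $\mathbb Q_q$. The group in Navarro's Galois–McKay conjecture [N1] has infinite index in $\operatorname{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)$. Ours has finite index, equal to $2$ whenever $\nu\le4$.

### Method

The main new ingredient is Theorem 3.2. It determines a field of definition for the extensions of characters of extraspecial $2$-groups whose existence over $\mathbb C$ is due to Dade [D] (see also [I2]). Our treatment of fully ramified sections follows ideas of Isaacs [I1] and Ladisch [L], to whom the odd case is essentially due. Lifting Morita equivalences by means of equivariant bimodules is an idea of Marcus [M]. We use neither [A] nor the classification of finite simple groups.

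## 2. Projectors

The $\mathfrak F$-projectors of a solvable group are conjugate. If $H\le U\le N$ and $R\trianglelefteq U$, then $HR/R$ is a projector of $U/R$, and in particular is $\mathfrak F$-maximal in it. We use two further standard facts.

* **(P1)** [DH, IV.4.6] There are formations $f(p)$, possibly empty, such that a solvable group lies in $\mathfrak F$ if and only if, for every prime $p$, it induces a group in $f(p)$ on each of its $p$-chief factors.
* **(P2)** [DH, IV.5.18] If the $\mathfrak F$-residual of a solvable group is abelian, then it is complemented, and its complements are the $\mathfrak F$-projectors.

**Lemma 2.1.** *The subgroup $K=K_i$ exists. Put $L=L_i$.*

(a) *Let $V$ be an $H$-composition factor of $K/L$, or the dual of one. Then $\mathrm H^0(H,V)=\mathrm H^1(H,V)=0$, and $V$ is not $H$-isomorphic to a chief factor of $H$.*

(b) *We have $N_i=KM$, $M_i\le L$, $|N_i:N_{i+1}|=|K:L|$ and $L=K_{i+1}M_i$.*

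*Proof.* Let $J$ be the normal closure of $H$ in $N_i$, and let $K$ be its $\mathfrak F$-residual. Then $J=KH$. If $R\trianglelefteq N_i$ and $RH\trianglelefteq N_i$, then $J=(J\cap R)H$, so $K\le R$. Thus $K=K_i$.

The Frattini argument gives $N_i=JM=KM$. Hence $J$ is also the normal closure of $H$ in $J$. By (P2) applied to $J/L$, we have $K\cap H\le L$.

Let $V=S/T$ be an $H$-composition factor of $K/L$, of $p$-power order. Since $TH/T<SH/T$, we have $SH/T\notin\mathfrak F$. As $SH/S\in\mathfrak F$, (P1) gives $H/C_H(V)\notin f(p)$. So $V$ is not isomorphic to a chief factor of $H$.

It also follows that $V$ is the $\mathfrak F$-residual of $V\rtimes H$. By (P2) its complements are conjugate, so $\mathrm H^1(H,V)=0$. The same arguments apply to the dual of $V$, which has the same centralizer.

Suppose that $V$ is trivial. Then $f(p)$ is empty, so $p\nmid|H|$. Coprime action gives $L[K,H]<K$. Then $L[K,H]H$ is a proper normal subgroup of $J$ containing $H$, a contradiction. This proves (a).

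Now $[M_i,H]\le K\cap H\le L$ and $C_{K/L}(H)=1$, so $M_i\le L$. The index formula follows. Since $LH\trianglelefteq N_{i+1}$, we have $K_{i+1}\le L$. Finally $N_{i+1}=K_{i+1}M$, so $L=K_{i+1}(L\cap M)=K_{i+1}M_i$. ∎

By the long exact sequence, $\mathrm H^0$ and $\mathrm H^1$ vanish on every $H$-section $V$ of $K/L$ or of its dual. Consequently, if $V\rtimes H$ acts on a set on which $V$ is regular, then $H$ has exactly one fixed point.

Write $\operatorname{Irr}_H(S)$ for the set of $H$-invariant irreducible characters of $S$. The next lemma is essentially [N2, Theorem 3.5].

**Lemma 2.2.** *Let $L_i\le T\le S\le K_i$ be $H$-invariant subgroups. Each $\theta\in\operatorname{Irr}_H(S)$ lies over a unique $\theta'\in\operatorname{Irr}_H(T)$, and $\theta\mapsto\theta'$ is a bijection.*

*Proof.* The abelian group $S/T$ is transitive on the irreducible constituents of $\theta_T$. For $\varphi\in\operatorname{Irr}_H(T)$, the group $\operatorname{Irr}(S/T)$ is transitive on $\operatorname{Irr}(S\mid\varphi)$ by multiplication. In both cases a quotient module acts regularly, so $H$ has a unique fixed point. ∎

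By uniqueness, $\theta\mapsto\theta'$ commutes with $\mathcal G_{\mathbb Q}$ and with the elements of $X$ that stabilize $S$ and $T$.

**Lemma 2.3.** *Let $R\trianglelefteq M$. Every member of $\operatorname{Irr}(R/(R\cap H'))$ extends to $RH$, and the set of all these extensions is $\operatorname{Irr}(RH/H')$. In particular, $\operatorname{Irr}(M/H')\subseteq\operatorname{St}(M)$.*

*Proof.* If $p$ divides $|H|$, then $f(p)\neq\emptyset$, so $C_p\in\mathfrak F$. The trivial subgroup is $\mathfrak F$-maximal in $M/H$, so $p\nmid|M:H|$. Hence $\bar H$ is an abelian normal Hall subgroup of $\bar M=M/H'$.

Let $U$ be a complement to $\bar R\cap\bar H$ in $\bar R$. Then $\bar H=[\bar H,U]\,C_{\bar H}(U)$ and $[\bar H,U]\le\bar R$. Therefore $\bar R\bar H=\bar R\,Z(\bar R\bar H)$, and restriction maps $\operatorname{Irr}(\bar R\bar H)$ onto $\operatorname{Irr}(\bar R)$.

By Gallagher's theorem, two extensions of a character to $RH$ differ by a linear character, and this is trivial on $H'$. The last assertion follows by taking $R=M_i$ for each $i$. ∎

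## 3. Extraspecial groups

In this section $P$ is extraspecial of order $p^{1+2a}$, with centre $Z$, and $V=P/Z$. The automorphisms acting trivially on $V$ are the inner ones, and $\operatorname{Inn}(P)\cong V$.

**Proposition 3.1.** *Let $p$ be odd and let $P$ have exponent $p$. Let $A\trianglelefteq\Xi\le\operatorname{Aut}(P)$, with $\mathrm H^0(A,V)=\mathrm H^1(A,V)=0$. Then there is a $\mathbb Q[P\rtimes\Xi]$-module whose restriction to $P$ affords the sum of the faithful irreducible characters of $P$.*

*Proof.* The automorphisms that centralize $Z$ and invert $V$ form a coset of $\operatorname{Inn}(P)$, and $\operatorname{Inn}(P)$ acts regularly on this coset by conjugation. So $A$ centralizes exactly one such automorphism $\tau$. Hence $\Xi$ centralizes $\tau$.

Let $W$ be the faithful simple $\mathbb QP$-module. It has the usual model as the space of functions $\mathbb F_p^a\to\mathbb Q(\zeta_p)$, and its endomorphism ring is $\mathbb Q(\zeta_p)$. We do linear algebra over this field. The operator $f(x)\mapsto f(-x)$ induces a member of the above coset. So a conjugate $t$ of this operator induces $\tau$, and $t$ is an involution of trace $1$.

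Each $x\in\Xi$ is induced by a semilinear bijection $\rho(x)$ of $W$, unique up to a scalar. The operator $\rho(x)t\rho(x)^{-1}$ induces $\tau$ and has trace $1$, so it equals $t$. Therefore $\rho(x)$ preserves the eigenspaces $W_\pm$ of $t$, and acts on the line $\operatorname{Hom}(\det W_-,\det W_+)$.

Since $\dim W_+-\dim W_-=1$, a scalar $z$ acts on this line as $z$. Fix a nonzero vector of the line, and choose the unique $\rho(x)$ that fixes it. Then $\rho$ is a homomorphism. ∎

**Theorem 3.2.** *Let $p=2$, and let $\theta$ be the faithful irreducible character of $P$. Let $A\le\operatorname{Aut}(P)$ be an elementary abelian $q$-group, with $q$ odd and $C_V(A)=0$. Let $\mathcal N$ and $\mathcal C$ be the normalizer and the centralizer of $A$ in $\operatorname{Aut}(P)$. Then $\theta$ extends to the character of a $\mathbf k_q[P\rtimes\mathcal N]$-module, and this character can be chosen to be rational-valued on $P\rtimes\mathcal C$.*

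*Proof.* In Steps 1–4 we assume that $|A|=q$.

Let $n$ be the order of $2$ modulo $q$. The $A$-module $V$ is a sum of simple modules of dimension $n$, say $r$ of them, so $2a=nr$.

Regard $P$ as a subgroup of $\mathrm{GL}(W)$, where the complex module $W$ affords $\theta$. A transversal $\{x_v:v\in V\}$ of $Z=\{\pm1\}$ is a basis of $\operatorname{End}(W)$. Its rational span $\mathcal A$ is a central simple $\mathbb Q$-algebra, on which the trace is rational.

Let $\beta$ be a nondegenerate $P$-invariant bilinear form on $W$. Then $\beta(v,u)=\delta\beta(u,v)$, where $\delta=\pm1$ is the Frobenius–Schur indicator of $\theta$. Since $A$ acts freely on $V\setminus\{0\}$, the indicator formula gives
$$\delta2^a=\sum_{v\in V}x_v^2\equiv1\pmod q .$$
Also $2^a=2^{nr/2}\equiv(-1)^r\pmod q$. Hence
$$\delta=(-1)^r.\tag{1}$$

The group $P$ is a central product of copies of $D_8$ and at most one $Q_8$, and $Q_8$ occurs exactly when $\delta=-1$. In that case $r$ is odd, so $n$ is even. Then $\mathbf k_q$ contains $\sqrt{-2}$ or $\sqrt{-1}$, and so splits the rational quaternions. In all cases,
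$$\mathbf k_q\mathcal A\cong \mathrm M_{2^a}(\mathbf k_q).\tag{2}$$

Let $\tilde{\mathcal N}$ be the group of isometries of $\beta$ that normalize $P$ and induce elements of $\mathcal N$. By Schur's lemma, $\tilde{\mathcal N}\to\mathcal N$ is onto, with kernel $\{\pm1\}$. For $g\in\tilde{\mathcal N}$ put $j(g)=\dim C_V(g)$.

**Step 1.** *For each $g\in\tilde{\mathcal N}$ there is $x\in P$ with $\operatorname{tr}(xg)=\pm\sqrt2^{\,j(g)}$. Moreover $g\in\sqrt2^{\,j(g)}\mathcal A$.*

For $x\in P$, the isometry $xg$ has the same trace as its inverse. So $\operatorname{tr}(xg)^2$ is the trace of conjugation by $xg$ on $\operatorname{End}(W)$. In the basis $\{x_v\}$, this conjugation is a signed permutation. Its nonzero diagonal entries form a homomorphism $C_V(g)\to\{\pm1\}$. Hence $\operatorname{tr}(xg)^2$ is $0$ or $2^{j(g)}$. It is nonzero for some $x$, because $P$ spans $\operatorname{End}(W)$.

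By the Skolem–Noether theorem, $g=zs$ with $z\in\mathbb C^\times$ and $s\in\mathcal A$. Since $\operatorname{tr}(xs)$ is rational, $z\in\sqrt2^{\,j(g)}\mathbb Q$. This proves Step 1.

As $\mathcal A\cap\sqrt2\mathcal A=0$, it follows that $j$ modulo $2$ is a homomorphism.

Identify $A$ with its unique lift of order $q$ to $\tilde{\mathcal N}$. Then $A\subseteq\mathcal A$. The centralizer $\tilde{\mathcal C}$ of $A$ in $\tilde{\mathcal N}$ is the preimage of $\mathcal C$.

**Step 2.** *We have $\tilde{\mathcal C}\subseteq\mathcal A$. There is an $\tilde{\mathcal N}$-invariant homomorphism $\eta:\tilde{\mathcal C}\to\{\pm1\}$ such that $\eta(-1)=-1$ and*
$$\eta(t^2)=\delta\quad\text{for every }t\in\tilde{\mathcal N}\text{ that inverts }A.\tag{3}$$

The character of $A$ on $W$ is rational, so the eigenspaces $W_\alpha$, for $1\ne\alpha\in\operatorname{Irr}(A)$, have a common dimension $m$. For $1\ne y\in A$ we have $C_V(y)=0$, and the computation in Step 1 gives $\operatorname{tr}(y)=\pm1$. Hence $2^a=qm\pm1$, and $m$ is odd.

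Suppose that $s\in\mathcal A$ commutes with $A$. The numbers
$$\operatorname{tr}(s^l|W_\alpha)=\frac1q\sum_{y\in A}\alpha(y)^{-1}\operatorname{tr}(s^ly)$$
lie in $\mathbb Q(\zeta_q)$, and Galois automorphisms permute them as they permute the $\alpha$. By Newton's identities, the same holds for $\det(s|W_\alpha)$.

Let $g=\sqrt2^{\,j(g)}s\in\tilde{\mathcal C}$. Then $\det(g|W_\alpha)=\sqrt2^{\,j(g)m}\det(s|W_\alpha)$ is a root of unity. Since $2$ is unramified in $\mathbb Q(\zeta_q)$ and $m$ is odd, $j(g)$ is even. Thus $g\in\mathcal A$.

The numbers $\det(g|W_\alpha)$ are therefore conjugate roots of unity in $\mathbb Q(\zeta_q)$. So
$$\eta(g)=\det(g|W_\alpha)^q\in\{\pm1\}$$
is independent of $\alpha\ne1$. It follows that $\eta$ is $\tilde{\mathcal N}$-invariant. Also $\eta(-1)=-1$.

If $t$ inverts $A$, then $tW_\alpha=W_{\alpha^{-1}}$. So $b(u,v)=\beta(u,tv)$ is a nondegenerate form on $W_\alpha$. It satisfies $b(v,u)=\delta\, b(t^2u,v)$. Taking determinants gives $\det(t^2|W_\alpha)=\delta^m=\delta$, which proves (3).

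The group $\tilde{\mathcal N}/\tilde{\mathcal C}$ embeds in $\operatorname{Aut}(A)=(\mathbb Z/q)^\times$, so it is cyclic. Let $d$ be the order of its Sylow $2$-subgroup. Choose a $2$-element $h\in\tilde{\mathcal N}$ whose image generates this subgroup, with $h=1$ if $d=1$.

**Step 3.** *There is $z\in\mathbb C$ with $z^d=\eta(h^d)$ and $z\sqrt2^{\,j(h)}\in\mathbf k_q$.*

If $d=1$, take $z=1$. Otherwise $t=h^{d/2}$ inverts $A$, so $\eta(h^d)=(-1)^r$ by (1) and (3).

*Suppose that $d>\nu$.* The group $(\mathbb Z/q)^\times/\langle2\rangle$ acts regularly on the isomorphism types of nontrivial simple $\mathbb F_2A$-modules. The image of $h$ in this group is a nontrivial $2$-element, and multiplicities in $V$ are constant on its orbits. So $r$ is even. Since $2\nu$ divides $d$, we can take $z=\omega^{j(h)}$.

*Suppose that $d\le\nu$.* Then the image of $h$ in $(\mathbb Z/q)^\times$ lies in $\langle2\rangle$. So $h$ induces a field automorphism of order $d$ on each component $\mathbb F_{2^n}$ of $\mathbb F_2A$. Let $U=C_V(h^d)$, and let $r'$ be its length as an $A$-module. Galois descent on each homogeneous component of $U$ gives
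$$j(h)=\dim U/d=nr'/d .$$

We claim that $r'\equiv r\pmod2$. Let $\langle\ ,\ \rangle$ be the commutator form on $V$, and put
$$\gamma(u,v)=\langle u,(t+t^{-1})v\rangle .$$
This form is alternating, and its radical is $U$. Since $t$ inverts $A$, we have $\gamma(cu,v)=\gamma(u,cv)$ for all $c\in\mathbb F_2A$. Every element of $\mathbb F_2A$ is a square, so $\gamma(u,cu)=0$ for all $u$ and $c$. Thus every cyclic submodule is totally isotropic.

A maximal totally isotropic submodule $I$ of $V/U$ therefore satisfies $I=I^\perp$. Hence $\dim V/U=2\dim I$ is a multiple of $2n$, which proves the claim.

So $j(h)\equiv r\nu/d\pmod2$. Take $z=\omega^{r\nu/d}$. Then $z^d=(-1)^r$, and $z\sqrt2^{\,j(h)}$ is a rational multiple of $(\sqrt2\,\omega)^{r\nu/d}$.

**Step 4.** *The theorem holds when $|A|=q$.*

The group $\tilde{\mathcal N}/\ker\eta$ is abelian, since it is cyclic modulo a central subgroup. So $\eta$ extends to a linear character $\lambda$ of $\tilde{\mathcal N}$, of $2$-power order, with $\lambda(h)=z$.

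We have $\lambda(g)g\in\mathbf k_q\mathcal A$ when $g\in\tilde{\mathcal C}$, when $g=h$, and when $g$ has odd order. These elements generate $\tilde{\mathcal N}$. Since $\lambda(-1)=-1$, the homomorphism $g\mapsto\lambda(g)g$ factors through $\mathcal N$.

Together with the inclusion of $P$, this gives a homomorphism $P\rtimes\mathcal N\to(\mathbf k_q\mathcal A)^\times$ that maps $P\rtimes\mathcal C$ into $\mathcal A$. Now apply (2).

**Step 5.** *The general case.*

We have $V=\bigoplus_iV_i$, where $V_i=C_V(A_i)$ runs over the nonzero fixed spaces of the subgroups $A_i$ of index $q$ in $A$. For $l\ne i$, the space $V_l=[V_l,A_i]$ is orthogonal to $V_i$. So the preimages $P_i$ of the $V_i$ are extraspecial and commute with each other. The group $A$ induces on $P_i$ a group $\bar A_i$ of order $q$, and $\mathcal N$ permutes the pairs $(P_i,\bar A_i)$.

Let $\mathcal N_i$ be the normalizer of $\bar A_i$ in $\operatorname{Aut}(P_i)$. Identify isomorphic pairs with each other, and choose a $\mathbf k_q[P_i\rtimes\mathcal N_i]$-module $W_i$ from Step 4 for each isomorphism type.

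The group $(\prod_iP_i)\rtimes\mathcal N$ embeds in a direct product of wreath products $(P_i\rtimes\mathcal N_i)\wr\operatorname{Sym}(m_i)$, with one factor for each type. It therefore acts on $\bigotimes_iW_i$. The kernel of the multiplication map $\prod_iP_i\to P$ acts trivially, so we obtain a module for $P\rtimes\mathcal N$ extending $\theta$.

An element of $\mathcal C$ stabilizes each $P_i$ and centralizes each $\bar A_i$. So the traces on $P\rtimes\mathcal C$ are products of rational numbers. ∎

## 4. Links

We return to the notation of Section 1. Write $c_g$ for the automorphism $x\mapsto gxg^{-1}$ of $N$, and $c(D)=\{c_g:g\in D\}$. Note that $c(H)\trianglelefteq X$. Let $V_\theta$ denote a complex module affording $\theta$, and $V_\theta^\vee$ its dual.

**Definition.** Let $T\le S\le N$. Let $\Xi\le X$ stabilize $S$ and $T$ and contain $c(H)$ and $c(M\cap T)$. A *$\Xi$-link from $S$ to $T$* is an $(FS,FT)$-bimodule $B$, with an $F$-linear action of $\Xi$, such that:

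* **(L1)** $x(sbt)=x(s)x(b)x(t)$ for $x\in\Xi$, $s\in S$, $b\in B$ and $t\in T$.
* **(L2)** $c_m(b)=mbm^{-1}$ for $m\in M\cap T$ and $b\in B$.
* **(L3)** $\mathbb C\otimes_FB\cong\bigoplus_{\theta\in\mathcal S}V_\theta\otimes V_{\theta^*}^\vee$ as bimodules. Here $\theta\mapsto\theta^*$ is a bijection from some $\mathcal S\subseteq\operatorname{Irr}(S)$ onto some $\mathcal T\subseteq\operatorname{Irr}(T)$, and each $\theta(1)/\theta^*(1)$ is an integer dividing $|S:T|$.

By (L1), $B$ is a module for $(S\times T)\rtimes\Xi$, where $(s,t)b=sbt^{-1}$. Call the link *rational* if its character is rational-valued on $(S\times T)\rtimes c(H)$.

The character of $B$ on $S\times T$ is $\sum_\theta\theta\times\overline{\theta^*}$. So the bijection commutes with $\Xi\times\mathcal G_F$. If the link is rational, it also commutes with $\mathcal G_{\mathbb Q}$.

**Lemma 4.1.** *Let $B_1$ and $B_2$ be $\Xi$-links from $S$ to $T$ and from $T$ to $R$. Then $B_1\otimes_{FT}B_2$, with the diagonal action of $\Xi$, is a $\Xi$-link from $S$ to $R$. Its bijection is the composite of the two bijections, wherever this is defined. It is rational if $B_1$ and $B_2$ are.*

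*Proof.* Conditions (L1) and (L2) are immediate, and (L3) follows from Schur's lemma. The tensor product is the space of $T$-coinvariants of $B_1\otimes_FB_2$. So the trace of $(s,r)x$ on it is
$$\frac1{|T|}\sum_{t\in T}\operatorname{tr}_{B_1}((s,t)x)\,\operatorname{tr}_{B_2}((t,r)x).$$
This proves the last assertion. ∎

Now let $B$ be an $X$-link from $S$ to $T=S\cap M$. Let $N\trianglelefteq G$ and $T\le D\le N_G(H)$. Then $D$ normalizes $S$, and $S\cap D=T$.

Let $F\subseteq E\subseteq\mathbb C$ be a field. For an $ED$-module $W$, put $\Phi(W)=B\otimes_{FT}W$, with
$$sd\cdot(b\otimes w)=s\,c_d(b)\otimes dw\qquad(s\in S,\ d\in D).\tag{4}$$
By (L1), this is an action of $S\rtimes D$. By (L2), $c_t(b)\otimes tw=tb\otimes w$ for $t\in T$. So $\Phi(W)$ is an $E[SD]$-module.

**Lemma 4.2.**

(a) *The functor $\Phi$ is an equivalence from the $ED$-modules lying over $\mathcal T$ to the $E[SD]$-modules lying over $\mathcal S$. It induces bijections $\Phi:\operatorname{Irr}(D\mid\mathcal T)\to\operatorname{Irr}(SD\mid\mathcal S)$ that commute with restriction and with $\mathcal G_F$, and that preserve fields of values and Schur indices over $E$. If $\xi$ lies over $\theta^*$, then $\Phi(\xi)(1)/\xi(1)=\theta(1)/\theta^*(1)$.*

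(b) *If $D\le M$ is $X$-invariant, then $B\otimes_{FT}FD$ is an $X$-link from $SD$ to $D$, with bijection $\Phi^{-1}$. It is rational if $B$ is rational and $D\le H$.*

*Proof.* (a) Let $W$ and $W'$ lie over $\mathcal T$. The map
$$\operatorname{Hom}_T(W,W')\to\operatorname{Hom}_S(\Phi W,\Phi W'),\qquad f\mapsto1\otimes f,$$
is bijective, as one sees from (L3) after extending scalars to $\mathbb C$. It commutes with conjugation by $D$. Taking fixed points shows that $\Phi$ is fully faithful. So it sends distinct simple modules to distinct simple modules.

By (4), $\Phi(\operatorname{Ind}_T^DV_{\theta^*})\cong\operatorname{Ind}_S^{SD}V_\theta$. Hence every member of $\operatorname{Irr}(SD\mid\mathcal S)$ is in the image.

The functor commutes with restriction, with extension of scalars, and with field automorphisms that fix $F$. This gives the Galois equivariance, and hence the equality of fields of values.

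Let $W$ be the simple $ED$-module whose character contains $\xi$. The multiplicity of $\xi$ in $W$ is its Schur index over $E$. The module $\Phi(W)$ is simple and contains $\Phi(\xi)$ with the same multiplicity. So the Schur indices agree, and every simple $E[SD]$-module over $\mathcal S$ is in the image.

Finally, $\xi_T$ is a sum of $D$-conjugates of $\theta^*$, and $\Phi(\xi)_S$ is the corresponding sum of conjugates of $\theta$. This gives the degree ratio.

(b) Let $X$ act diagonally on $B\otimes_{FT}FD=\Phi(FD)$. Conditions (L1) and (L2) follow from (4). Condition (L3) follows from (a) and the decomposition $\mathbb CD=\bigoplus_\xi V_\xi\otimes V_\xi^\vee$, since $\Phi(V_\xi)=0$ when $\xi$ does not lie over $\mathcal T$.

The group $(SD\times D)\rtimes c(H)$ permutes the summands $B\otimes d$ transitively. The stabilizer of $B\otimes1$ is generated by $S\times T$, by $c(H)$, and by the elements $(d,d)$. The element $(d,d)$ acts on this summand as $c_d$. So if $B$ is rational and $D\le H$, our character is induced from a rational-valued one. ∎

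## 5. The link across an abelian section

**Proposition 5.1.** *Let $c(HM_i)\le\Xi\le X$, and let $L_i\le T\le S\le K_i$ be $\Xi$-invariant. Let $\Theta\subseteq\operatorname{Irr}_H(S)$ be invariant under $\Xi\times\mathcal G_{\mathbb Q}$. Then there is a $\Xi$-link from $S$ to $T$ whose bijection is $\theta\mapsto\theta'$ for $\theta\in\Theta$. If $H$ is nilpotent, the link can be chosen to be rational.*

*Proof.* We use induction on $|S:T|$. Note that $M\cap T=M_i$.

**Reductions.** By taking direct sums, we may assume that $\Theta$ is a single $(\Xi\times\mathcal G_{\mathbb Q})$-orbit. Let $\Xi_0$ be the stabilizer of a $\mathcal G_{\mathbb Q}$-orbit $\Theta_0\subseteq\Theta$. It contains $c(HM_i)$.

Given a $\Xi_0$-link $B_0$ for $\Theta_0$, induce it from $(S\times T)\rtimes\Xi_0$ to $(S\times T)\rtimes\Xi$. The result is the sum of the conjugates $x\otimes B_0$ over $x\in\Xi/\Xi_0$. It satisfies (L2), because $x^{-1}c_mx=c_{x^{-1}(m)}$. It satisfies (L3), because $\theta\mapsto\theta'$ is injective and equivariant. It is rational if $B_0$ is, because $c(H)\trianglelefteq\Xi$. So we may assume that $\Theta$ is a single $\mathcal G_{\mathbb Q}$-orbit.

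If a $\Xi$-invariant subgroup lies strictly between $T$ and $S$, we are done by induction and Lemma 4.1. So we may assume that $V=S/T$ is trivial or is a simple $\mathbb F_p\Xi$-module.

Let $\theta\in\Theta$, $\varphi=\theta'$ and $e=[\theta_T,\varphi]$. Galois conjugate characters have the same inertia group, so $S_\varphi$ is $\Xi$-invariant. If $S_\varphi=T$, then $\theta=\varphi^S$ and $e=1$.

Otherwise $\theta_T=e\varphi$. The group $\{\lambda\in\operatorname{Irr}(V):\lambda\theta=\theta\}$ has order $[\theta_T,\theta_T]=e^2$. It is the same for all Galois conjugates of $\theta$, so it is $\Xi$-invariant. Thus $e=1$ or $e^2=|V|$. In all cases,
$$\theta(1)/\varphi(1)\in\{1,\ |V|^{1/2},\ |V|\},\tag{5}$$
which gives the divisibility in (L3).

**The case $e=1$.** Write $e_\theta$ for the central idempotent of $\theta$. The idempotent $\iota=\sum_{\theta\in\Theta}e_\theta e_{\theta'}$ lies in $\mathbb QS$, commutes with $T$, and is fixed by $\Xi$. Since $\mathbb CSe_\theta e_{\theta'}\cong V_\theta\otimes V_{\theta'}^\vee$, the bimodule $B=FS\iota$ is a link. It is defined over $\mathbb Q$, so it is rational.

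**The case $e^2=|V|>1$.** Here $e_\theta=e_{\theta'}$. Put $\varepsilon=\sum_{\theta\in\Theta}e_\theta$ and $R=\mathbb QT\varepsilon$. The algebras $R$ and $\mathbb QS\varepsilon$ are simple, and they have the same centre $\mathbb E$. The group $H$ acts trivially on $\mathbb E$, since it fixes each $e_\theta$.

*We first find an extraspecial group.* Write $\mathbb QS\varepsilon=\bigoplus_{v\in V}Rg_v$, with coset representatives $g_v\in S$. By the Skolem–Noether theorem, $Rg_v$ contains a unit $u_v$ that centralizes $R$, and $u_v$ is unique up to $\mathbb E^\times$. So $\Gamma=\bigcup_v\mathbb E^\times u_v$ is a $\Xi$-invariant group, and $\Gamma/\mathbb E^\times\cong V$ as $\Xi$-modules.

A central element of $\Gamma$ is central in $\mathbb QS\varepsilon$, so $Z(\Gamma)=\mathbb E^\times$. Commutators in $\Gamma$ are $p$-th roots of unity in $\mathbb E$. Hence $Z=\Gamma'$ has order $p$.

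Let $\Omega$ be the kernel of the $p$-th power map on the abelian group $\Gamma/Z$. The image of this map is centralized by $H$. So $\Omega$ contains $[\Gamma/Z,H]$, and therefore maps onto $[V,H]=V$. Thus $\Omega$ is a finite $\mathbb F_pH$-module which has a trivial submodule with quotient $V$.

By Lemma 2.1, $\operatorname{Ext}^1_{\mathbb F_pH}(V,\mathbb F_p)=\mathrm H^1(H,V^\vee)=0$. So $[\Omega,H]$ maps isomorphically onto $V$. Its preimage $P$ in $\Gamma$ is a $\Xi$-invariant extraspecial group with $P/Z\cong V$. If $p$ is odd, the $p$-th power map induces an $H$-homomorphism $V\to Z$. This must be trivial, so $P$ has exponent $p$.

Let $\mathbb E_0=\mathbb Q(Z)\subseteq\mathbb E$. The rational span $\mathcal A$ of $P$ is isomorphic to the faithful simple component of $\mathbb QP$. Multiplication gives a $\Xi$-equivariant algebra isomorphism
$$\mathcal A\otimes_{\mathbb E_0}R\cong\mathbb QS\varepsilon.\tag{6}$$

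*We next find a module.* Let $\bar H\trianglelefteq\bar\Xi$ be the images of $H$ and $\Xi$ in $\operatorname{Aut}(P)$. We claim that there is an $F[P\rtimes\bar\Xi]$-module $W$ whose restriction to $P$ affords the sum of the faithful irreducible characters.

If $p$ is odd, then $\mathrm H^0(\bar H,V)=\mathrm H^1(\bar H,V)=0$, because inflation is injective. So Proposition 3.1 gives such a module, defined over $\mathbb Q$.

Let $p=2$. The subgroup $O_2(\bar H)\trianglelefteq\bar\Xi$ acts trivially on the simple module $V$, so it lies in $\operatorname{Inn}(P)\cong V$. No chief factor of $H$ is isomorphic to a composition factor of $V$, so $O_2(\bar H)=1$. Also $\bar H\neq1$.

Choose a minimal normal subgroup $A$ of $\bar\Xi$ inside $\bar H$. It is an elementary abelian $q$-group for an odd prime $q$ dividing $|H|$. It acts nontrivially on $V$, so $C_V(A)=0$. By Lemma 2.1(b), $|N:M|$ is even, so $\mathbf k_q\subseteq F$. Theorem 3.2 now provides $W$. If $H$ is nilpotent, then $A\le Z(\bar H)$, and the character of $W$ is rational on $P\rtimes\bar H$.

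*We now define the link.* Put $B=W\otimes_{\mathbb E_0}R$. It is a left $FS$-module by (6), and a right $FT$-module through $R$. The group $\Xi$ acts diagonally, and (L1) holds. For $m\in M\cap T$, the automorphism $c_m$ centralizes $P$, so it acts trivially on $W$. This gives (L2).

We have $\mathbb C\otimes_{\mathbb Q}R=\bigoplus_\varphi V_\varphi\otimes V_\varphi^\vee$, where $\varphi$ runs over the $\theta'$ with $\theta\in\Theta$. On each summand, $Z$ acts by a faithful linear character. This character selects one simple $P$-constituent $W_\varphi$ of $\mathbb C\otimes_FW$. Therefore
$$\mathbb C\otimes_FB\cong\bigoplus_\varphi(W_\varphi\otimes V_\varphi)\otimes V_\varphi^\vee .$$
The $S$-module $W_\varphi\otimes V_\varphi$ lies over $\varphi$ and has dimension $e\varphi(1)$. So it affords the unique irreducible character of $S$ over $\varphi$. This gives (L3).

If $p$ is odd, then $B$ is defined over $\mathbb Q$. If $p=2$, then $\mathbb E_0=\mathbb Q$. Each element of $(S\times T)\rtimes c(H)$ then acts on $B$ as the tensor product of an element of $P\rtimes\bar H$ with a $\mathbb Q$-linear map of $R$. So $B$ is rational when $H$ is nilpotent. ∎

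## 6. Proofs of Theorem A and Corollary B

**The bijection and part (1).** Let $\mathcal S_i\subseteq\operatorname{Irr}_H(K_i)$ and $\mathcal T_i\subseteq\operatorname{Irr}_H(M_i)$ consist of the characters that begin an $H$-invariant chain along the rest of the respective series. By downward induction, we construct an $X$-link $B_i$ from $K_i$ to $M_i$ with bijection $\mathcal S_i\to\mathcal T_i$.

If $K_i=1$, take $B_i=F$. Now suppose that $B_{i+1}$ is given. Lemma 4.2(b) yields a link from $L_i=K_{i+1}M_i$ to $M_i$, with bijection
$$\operatorname{Irr}(L_i\mid\mathcal S_{i+1})\to\operatorname{Irr}(M_i\mid\mathcal T_{i+1}).$$
This bijection is equivariant, so it matches the $H$-invariant characters on the two sides.

Proposition 5.1 gives an $X$-link from $K_i$ to $L_i$, with bijection $\operatorname{Irr}_H(K_i)\to\operatorname{Irr}_H(L_i)$. Let $B_i$ be the composite of these two links. By Lemma 2.2, its bijection has domain $\mathcal S_i$ and image $\mathcal T_i$.

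Apply Lemma 4.2(b) to $B_0$, with $D=M$. We obtain an $X$-link $B$ from $N$ to $M$, with bijection $\operatorname{St}(N)\to\operatorname{St}(M)$. If $H$ is a Carter subgroup, then $H=M$ is nilpotent, so every link used is rational. This proves (1).

**Part (3).** This is Lemma 4.2(a) applied to $B$.

**Part (2).** Put $\varphi=\theta^*$. Equivariance gives $G_\theta=NY_\varphi$. Also $N\cap Y_\varphi=M$ and $C_G(N)\le Y_\varphi$.

By the definition of a central isomorphism [N4, Chapter 10], we need projective representations associated with the two triples such that their factor sets agree on $Y_\varphi$ and their scalars agree on $C_G(N)$.

Let $\mathcal P'$ be a projective representation of $Y_\varphi$ on $V_\varphi$ associated with $\varphi$. On $B\otimes_{FM}V_\varphi\cong V_\theta$, define
$$\mathcal P(xy)(b\otimes w)=x\,c_y(b)\otimes\mathcal P'(y)w\qquad(x\in N,\ y\in Y_\varphi).$$
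As for (4), conditions (L1) and (L2) show that $\mathcal P$ is well defined. It is a projective representation associated with $\theta$, and it has the same factor set as $\mathcal P'$. If $y\in C_G(N)$, then $c_y$ is the identity of $X$. So $\mathcal P(y)$ and $\mathcal P'(y)$ are the same scalar.

**The image of $\mathcal H(N)$.** Let $\Phi_i$ denote the maps of Lemma 4.2(a) for $B_i$. We show by downward induction that
$$\Phi_i(\operatorname{Irr}(M/H'))=\mathcal H(N_i).$$
The left side is defined, by Lemma 2.3. The equality is clear when $K_i=1$.

Let $\Lambda=\operatorname{Irr}(M_i/(M_i\cap H'))$. This is the set of irreducible characters of $M_i$ lying under $\operatorname{Irr}(M/H')$. By induction and compatibility with restriction, the irreducible characters of $L_i$ lying under $\mathcal H(N_{i+1})$ form the set $\Phi_{i+1}(\Lambda)$.

By construction, $\Phi_i(\lambda)'=\Phi_{i+1}(\lambda)$ for $\lambda\in\Lambda$. So $\mathcal H(N_i)$ consists of the characters lying over an extension to $K_iH$ of a member of $\Phi_i(\Lambda)$.

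Under $\Phi_i$, these extensions correspond to the extensions to $M_iH$ of the members of $\Lambda$. By Lemma 2.3, the latter form the set $\operatorname{Irr}(M_iH/H')$. The characters of $M$ lying over this set are exactly those in $\operatorname{Irr}(M/H')$. This completes the proof of Theorem A. ∎

**Proof of Corollary B.** The first inequality is Theorem A(3) with $D=Y$. The set $\operatorname{St}(M)$ contains $\operatorname{Irr}(M/H')$ by Lemma 2.3. It contains $\operatorname{Irr}(M/[M_0,H])$ because $H$ centralizes $M_0/[M_0,H]$. This gives the second inequality.

Suppose that the first inequality is an equality. Then every irreducible character of $N$ is stable. Since $N=K_0M$ and $H\trianglelefteq M$, every irreducible character of $K_0$ is $H$-invariant. So $H$ centralizes $K_0/K_0'$. By Lemma 2.1(a), $K_0=1$, that is, $H\trianglelefteq N$. Conversely, if $K_0=1$, then $Y=G$ and all characters of $N$ are stable.

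For a Carter subgroup we have $M=C$ and $K_0=N^\infty$, which gives the last statement. ∎

## 7. Proof of Theorem C

**Part (1).** Apply Theorem A to $N=G$ and the formation of $q$-groups. Then $H=Q$ and $F\subseteq\mathbf k_q$.

Consider a $Q$-invariant irreducible character of $q'$-degree of a term of our series. Its restriction to the next term has a $q'$-number of distinct irreducible constituents, all of $q'$-degree. So $Q$ fixes one of them. Hence $\operatorname{Irr}_{q'}(G)\subseteq\operatorname{St}(G)$.

The degree ratios divide $|G:M|$, which is prime to $q$. So the bijection maps $\operatorname{Irr}_{q'}(G)$ onto $\operatorname{Irr}_{q'}(M)=\operatorname{Irr}(M/Q')$. In particular, $\mathcal H(G)=\operatorname{Irr}_{q'}(G)$.

By construction, each degree ratio is a product of numbers of the form (5). Since $C_V(Q)=0$, we have $|V|\equiv1\pmod q$. So each factor is $\pm1$ modulo $q$. The remaining assertions are in Theorem A.

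**Part (2).** Let $n$ be the order of $2$ modulo $q$, and let $A_0\le\mathbb F_{2^n}^\times$ have order $q$. We define a nondegenerate quadratic space $V$ over $\mathbb F_2$, an action of $A_0$ by isometries, and an isometry $h_0$ of order $d$.

* If $n$ is even, let $V=\mathbb F_{2^n}$, with the form $x\mapsto\operatorname{Tr}_{\mathbb F_{2^{n/2}}/\mathbb F_2}(x^{1+2^{n/2}})$. Let $A_0$ act by multiplication. This preserves the form because $q$ divides $2^{n/2}+1$. Let $h_0$ be a field automorphism of order $d=\nu$.
* If $n$ is odd, let $V=\mathbb F_{2^n}^2$, with the form $(x,y)\mapsto\operatorname{Tr}_{\mathbb F_{2^n}/\mathbb F_2}(xy)$. Let $u\in A_0$ act by $(x,y)\mapsto(ux,u^{-1}y)$. Let $h_0$ exchange the coordinates, so that $d=2$.

In both cases $A_0\langle h_0\rangle$ is a Frobenius group of order $qd$, we have $C_V(A_0)=0$, and $j=\dim C_V(h_0)$ is odd.

Let $P$ be the extraspecial $2$-group defined by this quadratic space, with centre $Z$ and faithful irreducible character $\theta$. Recall that $\operatorname{Out}(P)$ is the orthogonal group of $V$.

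In the preimage of $A_0\langle h_0\rangle$ in $\operatorname{Aut}(P)$, take a Sylow $q$-subgroup $A$ and its normalizer $D$. By the Frattini argument and $C_V(A)=0$, the group $D$ maps isomorphically onto $A_0\langle h_0\rangle$. Let $h\in D$ correspond to $h_0$, and put $G=P\rtimes D$.

*We claim that the field of values of every extension of $\theta$ to $G$ contains $\mathbf k_q$.* Use the notation of the proof of Theorem 3.2, and let $\tilde h\in\tilde{\mathcal N}$ lift $h$. Then $\tilde h^d=\pm1$, and $\tilde h^{d/2}$ inverts $A$. So (3) gives $\tilde h^d=\delta$.

In any extension, $h$ acts as $z\tilde h$ for some scalar $z$, and then $z^d=\delta$. If $n$ is even, then $r=1$ and $\delta=-1$, so $z$ has order $2\nu$. If $n$ is odd, then $r=2$ and $\delta=1$, so $z=\pm1$. By Step 1, the extension takes a value $\pm z\sqrt2^{\,j}$. Since $j$ is odd, this value generates $\mathbf k_q$, and the claim follows.

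Now $A\in\operatorname{Syl}_q(G)$ and $N_G(A)=Z\times D$. All irreducible characters of $D$ have degree $1$ or $d$. The only $A$-invariant irreducible characters of $P$ are $1_P$ and $\theta$.

By Theorem 3.2, choose an extension $\chi$ of $\theta$ to $G$ that is rational on $PA$. Gallagher's theorem gives
$$\operatorname{Irr}_{q'}(G)=\operatorname{Irr}(D)\ \sqcup\ \{\chi\mu:\mu\in\operatorname{Irr}(D)\}.$$

Let $\sigma\in\mathcal G_{\mathbb Q}\setminus\mathcal G_{\mathbf k_q}$. Suppose that $\sigma$ fixes $l$ linear and $b$ nonlinear irreducible characters of $D$. Note that $l\ge1$. Then $\sigma$ fixes $2l+2b$ characters in $\operatorname{Irr}_{q'}(Z\times D)$.

If $\mu$ is linear, then $\sigma$ moves $\chi\mu$, by the claim. If $\mu$ is nonlinear, then $\mu$ vanishes on $D\setminus A$, so $(\chi\mu)^\sigma=\chi\mu^\sigma$. Hence $\sigma$ fixes exactly $l+2b$ characters in $\operatorname{Irr}_{q'}(G)$, and this is fewer than $2l+2b$.

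Finally, $N=PA$ is normal in $G$, and $C=Z\times A$ is a Carter subgroup of $N$. We have $C'=1$ and $N_G(C)=Z\times D$. Here $K_0=P$, $L_0=Z$ and $N_1=C$, so the head characters of $N$ are the characters lying over $1_P$ or $\theta$. Therefore $\operatorname{Irr}(G\mid\mathcal H(N))=\operatorname{Irr}_{q'}(G)$. ∎
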